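\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{open}{Open Question}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]

\renewcommand{\S}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ga}{\Gamma}
\newcommand{\Dist}{\operatorname{Dist}}

\title{A short proof of the H\"older continuity of the PoA\\
in non-atomic congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and M\"ohring proved that the price of anarchy (PoA) of a non-atomic
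congestion game with Lipschitz continuous cost functions changes by
$O(\sqrt{\delta})$ when its demands and cost functions are perturbed by at
most $\delta$. They conjectured that the correct bound is $O(\delta)$. We
give a short proof of their theorem that also establishes this conjecture.
The proof splits the difference of two Wardrop equilibria into parts that do
not cancel each other, and tests the equilibrium conditions on a single part.
Its only tool is that polyhedral cones are finitely generated. The same
argument covers all continuous non-decreasing cost functions, and improves a
convergence rate of the PoA for growing demands.
\end{abstract}

\section{Introduction}

The \emph{price of anarchy} (PoA) \cite{KP} compares the total cost of selfish
behavior with the least possible total cost. For traffic networks, its
worst-case value has been well understood since the work that began with
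Roughgarden and Tardos \cite{RT}. Computing the PoA of one particular network
raises a different issue. Its demands and cost functions are only estimates,
and one needs to know how errors in these data propagate.

Wu and M\"ohring \cite{WM} addressed this for simultaneous errors in all data.
They defined a metric on the games that share a network and its
origin-destination (O/D) pairs. Their main theorem \cite[Theorem~9]{WM} says
that the PoA is pointwise H\"older continuous with exponent $\frac12$ at every
game whose cost functions are Lipschitz continuous.\footnote{Statements of
\cite{WM} are numbered as in the arXiv version.} Their proof estimates the
cost of approximate equilibria, treats changes of the cost functions, reduces
changes of the demands to that case through auxiliary games, and joins the two
cases by a limit argument. With two further arguments they obtained the
exponent $1$ when all cost functions are constant, and when all of them have
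continuous, strictly positive derivatives \cite[Theorem~12]{WM}. They
conjectured that the exponent is $1$ for all Lipschitz continuous cost
functions \cite[Section~6 and Open Question~4.1]{WM}.

\subsection{Our contribution}

We replace these arguments by a single short one, which gives more. If $\omega$
is the modulus of continuity of the cost functions of a game, then a
perturbation of size $\delta$ changes the PoA by $O(\delta+\omega(\delta))$,
see Theorem~\ref{thm:main}. This contains the main theorem of \cite{WM}, both
special cases, the continuity of the PoA \cite[Theorem~6]{WM}, and the
conjecture. The bound is tight, see Example~\ref{ex:tight}.

The idea is to compare the two equilibria directly. We write their difference
as a sum of parts without cancellation, such that the non-zero entries within
each part have comparable sizes, and then look at one arc. If some part that
meets this arc preserves all demands, then it is a feasible rerouting in both
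games, and the two equilibrium conditions show that the \emph{cost} of the arc
changes by $O(\delta)$. Otherwise every part that meets the arc changes some
demand, and then the \emph{flow} on the arc changes by $O(\delta)$.

The proof uses no result of \cite{WM}. It needs no approximate equilibria, no
intermediate games, and no prior continuity theorem. For the exponent $\frac12$
alone, even the splitting can be omitted. Two inequalities then suffice and
give explicit constants, see Remark~\ref{rem:half}.

\subsection{Related work}

\subsubsection{Sensitivity analysis of the PoA}

Englert et al.\ \cite{EFO} bounded the change of the PoA under a scaling of
the demand for polynomial cost functions and one O/D pair. Takalloo and Kwon
\cite{TK} extended this to several O/D pairs. Cominetti et al.\
\cite{CDS1,CDS2} studied the differentiability of the PoA along curves of
demands, and Wang et al.\ \cite{WSW} recently did so on the whole demand space.
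These papers keep the cost functions fixed. For the simultaneous perturbations
considered here, we know of no earlier proof other than that in \cite{WM}, from
which we take the model and the metric.

\subsubsection{Sensitivity analysis of equilibria}

Continuity of equilibrium costs in the demands goes back to Hall \cite{Hall}.
Adding the variational inequalities of two equilibria is a standard device,
which Dafermos and Nagurney \cite{DN} used for strongly monotone costs. Kleer
and Sch\"afer \cite{KS} studied bounded relative deviations of the cost
functions, and showed that with two O/D pairs their effect can be exponential
in the size of the network. Chen et al.\ \cite{CWY} characterized the strategy
systems in which lowering cost functions or demands never raises the
equilibrium cost of a population.

\subsubsection{Conformal decompositions}

The splitting that we use is classical. Lemma~\ref{lem:split} is a form of
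Rockafellar's conformal decomposition \cite{Rock}, and its constant is closely
related to the circuit imbalance measures surveyed in \cite{ENV}. Moving a
conformal part from one optimal solution to another is the method behind the
proximity theorems of Cook et al.\ \cite{CGST} and of Hochbaum and Shanthikumar
\cite{HS}. It also underlies the sensitivity theory of Granot and Veinott
\cite{GV} for convex cost flows, which Gautier et al.\ \cite{GGZ} extended to
separable convex programs. Those results bound the change of a solution. In our
setting, equilibrium flows may jump under arbitrarily small perturbations. What
we add is the arc-by-arc alternative between a small change of cost and a small
change of flow, and its application to the PoA.

\subsection{Outline of the paper}

Section~\ref{sec:model} recalls the model and the metric.
Section~\ref{sec:main} states and proves the theorem, and then discusses
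tightness and constants. Section~\ref{sec:rate} gives the application to
growing demands, and Section~\ref{sec:summary} concludes.

\section{Model and preliminaries}\label{sec:model}

\subsection{The model}

We fix a \emph{combinatorial structure} $(G,\K,\S)$. It consists of a network
$G$ with a finite arc set $A$, a finite set $\K$ of O/D pairs, and a disjoint
union $\S=\bigcup_{k\in\K}\S_k$ of non-empty sets of paths. We use only that
every path is a non-empty subset of $A$, so everything below applies to
arbitrary non-atomic congestion games. For every $z\in\R^\S$ we put
\begin{equation}\label{eq:coord}
 z_a:=\sum_{s\in\S:\,a\in s}z_s\quad(a\in A),\qquad
 z_k:=\sum_{s\in\S_k}z_s\quad(k\in\K).
\end{equation}
Thus $z\mapsto z_i$ is a linear function for each index $i$ in the disjoint
union $I:=\S\cup A\cup\K$.

A \emph{game} $\ga=(\tau,d)$ has continuous non-decreasing cost functions
$\tau_a:[0,\infty)\to[0,\infty)$, $a\in A$, and demands $d_k\ge0$, $k\in\K$. As
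in \cite{WM}, we require that the total demand $T(d):=\sum_k d_k$ is positive
and that $\tau_a>0$ on $(0,T(d)]$. A \emph{flow} of $\ga$ is a vector
$f\in\R^\S_{\ge0}$ with $f_k=d_k$ for all $k$. It satisfies $0\le f_a\le T(d)$
on every arc. A path $s$ has the cost $\tau_s(f):=\sum_{a\in s}\tau_a(f_a)$, and
the \emph{total cost} is
$C(\ga,f):=\sum_s f_s\tau_s(f)=\sum_a f_a\tau_a(f_a)>0$.

\subsection{Equilibria, optimality and the price of anarchy}

A \emph{social optimum} (SO) is a flow of minimum total cost. It exists by
compactness, and we denote its cost by $\C^*(\ga)>0$. A flow $f$ is a
\emph{Wardrop equilibrium} (WE) if every path $s\in\S_k$ with $f_s>0$ has the
cost $L_k:=\min_{s'\in\S_k}\tau_{s'}(f)$. The WE flows are the minimizers of
the potential $\sum_a\int_0^{f_a}\tau_a(x)\,dx$, so they exist, and all of them
have the same total cost \cite{BMW,RT}, namely
\begin{equation}\label{eq:WEcost}
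 \tilde\C(\ga)=\sum_{k\in\K}d_kL_k .
\end{equation}
Since a WE flow $f$ uses only cheapest paths,
\begin{equation}\label{eq:VI}
 \sum_{a\in A}\tau_a(f_a)\,z_a\ge0\qquad
 \text{whenever $f+z$ is a flow of $\ga$.}
\end{equation}
The PoA of the game is $\rho(\ga):=\tilde\C(\ga)/\C^*(\ga)$.

\subsection{The metric}

Consider two games $\ga=(\tau,d)$ and $\ga'=(\sigma,d')$ with total demands $T$
and $T'$. Their distance in the sense of \cite{WM} is
\[
 \delta=\Dist(\ga,\ga'):=\max\Big\{\max_k|d_k-d'_k|,\
 \max_{a,\ 0\le x\le\min\{T,T'\}}|\tau_a(x)-\sigma_a(x)|,\
 \max_a|\tau_a(T)-\sigma_a(T')|\Big\}.
\]
We also use the abbreviations
\begin{gather*}
 \eta:=\sum_k|d_k-d'_k|\le|\K|\,\delta,\qquad
 \tau_{\max}:=\max_a\tau_a(T),\\
 \omega(r):=\max\big\{|\tau_a(x)-\tau_a(y)|:\
 a\in A,\ x,y\in[0,T],\ |x-y|\le r\big\}.
\end{gather*}
The modulus $\omega$ depends only on $\ga$. It is non-decreasing, tends to $0$
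as $r\to0$, and satisfies $\omega(nr)\le n\,\omega(r)$ for integers $n\ge1$.

Cost values beyond the total demand affect neither the games nor their
distance. As in the proof of \cite[Lemma~4]{WM}, we may thus take $\tau_a$
constant on $[T,\infty)$ and $\sigma_a$ constant on $[T',\infty)$. Then, for all
$a\in A$ and all $x,y\ge0$,
\begin{equation}\label{eq:uniform}
 |\tau_a(x)-\sigma_a(x)|\le\delta
 \qquad\text{and}\qquad
 |\tau_a(x)-\tau_a(y)|\le\omega(|x-y|).
\end{equation}
Indeed, for $x\ge\min\{T,T'\}$ one of $\tau_a,\sigma_a$ is constant. So their
difference is monotone there, and its first and last values lie in
$[-\delta,\delta]$. The second inequality holds because replacing $x,y$ by
$\min\{x,T\},\min\{y,T\}$ does not increase $|x-y|$.

\section{H\"older continuity of the PoA}\label{sec:main}

\begin{theorem}\label{thm:main}
For every game $\ga=(\tau,d)$ there are constants
$\epsilon_\ga,\varkappa_\ga>0$ such that every game $\ga'$ with
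$\delta=\Dist(\ga,\ga')\le\epsilon_\ga$ satisfies
\[
 |\rho(\ga')-\rho(\ga)|\le\varkappa_\ga\cdot\big(\delta+\omega(\delta)\big).
\]
In particular, $\rho$ is continuous. If the cost functions $\tau_a$ are
Lipschitz continuous on $[0,T(d)]$, then $\rho$ is pointwise H\"older continuous
at $\ga$ with exponent $1$, and hence also with exponent $\frac12$.
\end{theorem}

The last sentence follows from the bound, since a Lipschitz constant $M$ gives
$\omega(\delta)\le M\delta$, and $\delta\le\sqrt\delta$ for $\delta\le1$. As in
\cite{WM}, nothing is assumed about the game $\ga'$ except that it is close to
$\ga$.

\subsection{Splitting a change of flow}

We use Minkowski's theorem \cite[Corollary~7.1a]{Schrijver}: a cone in $\R^n$
defined by finitely many homogeneous linear inequalities is the set of
non-negative combinations of finitely many vectors.

\begin{lemma}\label{lem:split}
There is an integer $\kappa\ge1$, depending only on $(G,\K,\S)$, such that every
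$h\in\R^\S$ is a finite sum of \emph{parts} $z\in\R^\S$ with the following
properties.
\begin{itemize}
\item[a)] For each $i\in I$, every $z_i$ lies between $0$ and $h_i$, and the sum
of $|z_i|$ over all parts is $|h_i|$.
\item[b)] For each part $z$ and each $i\in I$ with $z_i\ne0$, we have
$\sum_{a\in A}|z_a|\le\kappa\,|z_i|$.
\end{itemize}
\end{lemma}

\begin{proof}
Prescribing one of $z_i\ge0$ and $z_i\le0$ for each $i\in I$ defines a
polyhedral cone, and these finitely many cones cover $\R^\S$. Fix a finite
generating set for each cone, and choose $\kappa$ so large that b) holds for all
these generators. Now write $h$ as a sum of non-negative multiples of the
generators of one cone that contains it. Property b) is invariant under scaling.
Property a) holds because, for each $i$, the numbers $z_i$ have a common sign and
add up to $h_i$.
\end{proof}

\subsection{Sensitivity of the equilibrium arc costs}

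\begin{lemma}\label{lem:arc}
Let $f$ and $g$ be WE flows of $\ga$ and $\ga'$, respectively. Then every arc
$b\in A$ satisfies
\[
 |\tau_b(g_b)-\tau_b(f_b)|\le\max\{\kappa\delta,\ \omega(\kappa\eta)\}.
\]
\end{lemma}

\begin{proof}
Split $h=g-f$ into parts by Lemma~\ref{lem:split}.

\emph{Case 1: some part $z$ has $z_b\ne0$ and $z_k=0$ for all $k\in\K$.}
By a), both $f_s+z_s$ and $g_s-z_s$ lie between $f_s$ and $g_s$. So $f+z$ is a
flow of $\ga$ and $g-z$ is a flow of $\ga'$, and \eqref{eq:VI} gives
$\sum_a\sigma_a(g_a)z_a\le0\le\sum_a\tau_a(f_a)z_a$. Together with
\eqref{eq:uniform} and b), this yields
\[
 \sum_{a}\big(\tau_a(g_a)-\tau_a(f_a)\big)z_a
 \le\sum_{a}\big(\tau_a(g_a)-\sigma_a(g_a)\big)z_a
 \le\delta\sum_a|z_a|\le\kappa\delta\,|z_b|.
\]
Every term on the left is non-negative, since $\tau_a$ is non-decreasing and
$z_a$ lies between $0$ and $g_a-f_a$. Keeping only the term of $b$ and dividing
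by $|z_b|$ gives $|\tau_b(g_b)-\tau_b(f_b)|\le\kappa\delta$.

\emph{Case 2: every part $z$ with $z_b\ne0$ has $z_k\ne0$ for some $k\in\K$.}
By b), every part then satisfies $|z_b|\le\kappa\sum_k|z_k|$. Summing over the
parts and using a), we get $|g_b-f_b|\le\kappa\sum_k|d'_k-d_k|=\kappa\eta$. Hence
$|\tau_b(g_b)-\tau_b(f_b)|\le\omega(\kappa\eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

We show that the WE cost and the SO cost each change by at most
\begin{equation}\label{eq:Delta}
 \Delta:=|A|\,\big(T'\theta+\eta\,\tau_{\max}\big),\qquad\text{where }
 \theta:=(\kappa+1)\,\delta+\omega(\kappa\eta).
\end{equation}

\emph{The WE cost.} Let $f$ and $g$ be WE flows of $\ga$ and $\ga'$.
Lemma~\ref{lem:arc} and \eqref{eq:uniform} give
$|\sigma_a(g_a)-\tau_a(f_a)|\le\theta$ on every arc. So the path costs, and hence
their minima $L_k$ and $L'_k$, differ by at most $|A|\theta$. By
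\eqref{eq:WEcost} and $L_k\le|A|\tau_{\max}$,
\[
 |\tilde\C(\ga')-\tilde\C(\ga)|
 \le\sum_k\big(d'_k\,|L'_k-L_k|+|d'_k-d_k|\,L_k\big)\le\Delta .
\]

\emph{The SO cost.} We can \emph{adjust} any flow of either game to a flow of the
other, by adding or removing a total of $|d_k-d'_k|$ on the paths of each O/D
pair $k$. This gives a flow $f$ of $\ga$ and a flow $g$ of $\ga'$ with
$|g_a-f_a|\le\eta$ on every arc. By \eqref{eq:uniform},
$|\sigma_a(g_a)-\tau_a(f_a)|\le\delta+\omega(\eta)\le\theta$, and so
\[
 |C(\ga',g)-C(\ga,f)|
 \le\sum_a\big(g_a\,|\sigma_a(g_a)-\tau_a(f_a)|+|g_a-f_a|\,\tau_a(f_a)\big)
 \le\Delta .
\]
Applying this to an SO flow of each game shows that
$|\C^*(\ga')-\C^*(\ga)|\le\Delta$.

\emph{The quotient.} Whenever $\Delta\le\C^*(\ga)/2$, we obtain
\begin{equation}\label{eq:quotient}
 |\rho(\ga')-\rho(\ga)|
 =\frac{\big|\tilde\C(\ga')-\tilde\C(\ga)
   -\rho(\ga)\big(\C^*(\ga')-\C^*(\ga)\big)\big|}{\C^*(\ga')}
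 \le\frac{2\,(1+\rho(\ga))}{\C^*(\ga)}\,\Delta .
\end{equation}
For $\delta\le1$ we have $T'\le T+|\K|$, $\eta\le|\K|\delta$ and
$\omega(\kappa\eta)\le\kappa|\K|\,\omega(\delta)$. So
$\Delta\le c_\ga\,(\delta+\omega(\delta))$ for a constant $c_\ga$ depending only
on $\ga$. This bound tends to $0$ with $\delta$, so \eqref{eq:quotient} applies
for all sufficiently small $\delta$ and proves the theorem. \qed

\subsection{Tightness and explicit constants}

The exponent $1$ cannot be increased, and the term $\omega(\delta)$ cannot be
dropped.

\begin{example}\label{ex:tight}
Fix $\gamma\in(0,1]$. Take two O/D pairs, each with two parallel arcs of its own.
One arc of the first pair has the cost $1-(\max\{1-x,0\})^\gamma$, and the other
three arcs have the cost $1$. For $0\le r\le\gamma/(1+\gamma)$, let $\ga_r$ have
the demands $(1-r,1+r)$. Then $\Dist(\ga_0,\ga_r)=r$ and $\omega(r)=r^\gamma$.

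A flow with value $x\in[0,1-r]$ on the non-constant arc has the total cost
$2-x(1-x)^\gamma$. The choice $x=1-r$ is a WE flow. The SO flows have
$x=1/(1+\gamma)$, so their cost $\C^*\le2$ does not depend on $r$. Therefore
$\rho(\ga_0)-\rho(\ga_r)=(1-r)\,r^\gamma/\C^*\ge\omega(r)/4$.
\end{example}

We have not bounded $\kappa$ in terms of the size of the network. For the
exponent $\frac12$ of \cite{WM}, this constant can be avoided altogether.

\begin{remark}[The exponent $\frac12$ without Lemmas~\ref{lem:split}
and~\ref{lem:arc}]\label{rem:half}
Let the $\tau_a$ have the Lipschitz constant $M$, and let $f$ and $g$ be WE flows
of $\ga$ and $\ga'$. Adjust $f$ to a flow $f'$ of $\ga'$, and $g$ to a flow $g'$
of $\ga$. Adding \eqref{eq:VI} for $\ga$ with $z=g'-f$ and for $\ga'$ with
$z=f'-g$ gives
\begin{align*}
 \sum_a\big(\sigma_a(g_a)-\tau_a(f_a)\big)(g_a-f_a)
 &\le\sum_a\big(\sigma_a(g_a)(f'_a-f_a)+\tau_a(f_a)(g'_a-g_a)\big)\\
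 &\le|A|\,\eta\,(2\tau_{\max}+\delta).
\end{align*}
Replacing $\sigma_a$ by $\tau_a$ changes the left side by at most
$|A|\,\delta\,(T+\eta)$. As in \cite[Lemma~1]{WM}, monotonicity and Lipschitz
continuity now give, for every arc $b$,
\begin{align*}
 \big(\tau_b(g_b)-\tau_b(f_b)\big)^2
 &\le M\sum_a\big(\tau_a(g_a)-\tau_a(f_a)\big)(g_a-f_a)\\
 &\le M|A|\,\big(T+2|\K|(\tau_{\max}+\delta)\big)\,\delta=:Q .
\end{align*}
So the three steps of Section~\ref{subsec:proof}, up to \eqref{eq:quotient}, hold
with $\theta=\delta+M\eta+\sqrt Q=O(\sqrt\delta)$. This is a second complete
proof of \cite[Theorem~9]{WM}, and all its constants are explicit.
\end{remark}

\section{An application to the convergence rate of the PoA}\label{sec:rate}

For the cost functions below, Wu and M\"ohring \cite[Corollary~5.2]{WM} obtained
the rate $\rho=1+O(1/\sqrt{\ln T(d)})$. Inequality \eqref{eq:quotient} removes
the square root.

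\begin{corollary}
Let $\tau_a(x)=\zeta_a\,x^\beta\ln^\alpha(1+x)$ with constants
$\alpha,\beta,\zeta_a>0$. Then $\rho(\tau,d)=1+O(1/\ln T(d))$ as $T(d)\to\infty$,
uniformly in the distribution of the demand over the O/D pairs.
\end{corollary}

\begin{proof}
Put $T=T(d)$ and $\ell=\ln(1+T)$, and let $\ga_0$ have the demands $d$ and the
cost functions $\zeta_a\ell^\alpha x^\beta$. Its total cost is $\beta+1$ times its
potential, so $\rho(\ga_0)=1$. Every flow puts at least $T/|\S|$ on some arc, so
$\C^*(\ga_0)\ge\ell^\alpha(T/|\S|)^{\beta+1}\min_a\zeta_a$. For $0<x\le T$, the
inequalities $1-u^\alpha\le(1+\alpha)(1-u)$ on $[0,1]$ and
$\ell-\ln(1+x)\le\ln(T/x)\le(T/x)^\beta/\beta$ give
\[
 0\le x^\beta\big(\ell^\alpha-\ln^\alpha(1+x)\big)
 \le(1+\alpha)\,\ell^{\alpha-1}\,T^\beta/\beta .
\]
Hence $\ga_0$ and $(\tau,d)$ have the distance
$\delta=O(\ell^{\alpha-1}T^\beta)$. Since $\eta=0$, equation \eqref{eq:Delta}
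reads $\Delta=(\kappa+1)|A|\,T\delta$, and thus $\Delta/\C^*(\ga_0)=O(1/\ell)$.
Now apply \eqref{eq:quotient} at the game $\ga_0$.
\end{proof}

\section{Summary and future work}\label{sec:summary}

The H\"older continuity of the PoA follows from one alternative: on each arc,
either the equilibrium cost or the equilibrium flow changes by at most a constant
times the perturbation. This gives the main theorem of Wu and M\"ohring with the
exponent $1$ that they conjectured.

The constant in this alternative depends on the combinatorial structure, and the
examples of Kleer and Sch\"afer \cite{KS} suggest that it can be exponentially
large.

\begin{open}
For which classes of combinatorial structures does Lemma~\ref{lem:arc} hold with
a constant $\kappa$ that is polynomial in $|A|$ and $|\K|$?
\end{open}

\end{document}
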